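\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\def\gg{\mathfrak{g}}
\def\hh{\mathfrak{h}}
\def\kk{\mathfrak{k}}
\def\el{\mathfrak{l}}
\def\dd{\mathfrak{d}}
\def\qq{\mathfrak{q}}
\def\es{\mathfrak{s}}
\def\so{\mathfrak{so}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\CE{\mathrm{CE}}
\def\tr{\mathrm{tr}}
\def\wker{\mathrm{wker}}
\def\proof{\noindent{Proof.}\hspace{7pt}}
\def\endofproof{\hfill$\Box$\medskip}

\begin{document}

\title{The strict Fivebrane Lie 6-algebra\\ and path models for all Lie $n$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The String Lie 2-algebra has a strict model made of based paths and the Kac-Moody extension of based loops. Sati, Schreiber and Stasheff posed the problem of identifying the strict Fivebrane Lie 6-algebra, and suggested that it might involve hyperbolic Kac-Moody algebras or torus algebras. We solve this problem, using only one variable. The model consists of paths of skew and of symmetric matrices, centrally extended by the ordinary Kac-Moody cocycle placed in degree five. The same formula strictifies every String-like extension of a semisimple Lie algebra by a transgressive cocycle.

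We then show that one variable always suffices. Every finite-dimensional Lie $n$-algebra or super Lie $n$-algebra is the weak kernel of a morphism of finite-dimensional differential graded Lie algebras. It therefore has a strict model of linear growth, and this bound is optimal. For groups the analogy with the String case fails: a 3-torsion class prevents the smooth Fivebrane 6-group from being presented by a crossed complex.
\end{abstract}

\tableofcontents

\section{Introduction}

A charged $p$-brane couples to a higher bundle with connection, whose infinitesimal gauge symmetries form a Lie $(p+1)$-algebra. For the heterotic string and its magnetic dual, the fivebrane, these algebras are the extensions $\so(n)_\mu$ of $\so(n)$ by its canonical cocycles of degree 3 and 7. Sati, Schreiber and Stasheff \cite{SSS} built a theory of connections with values in such algebras. They showed that the lifts of an orthogonal connection through the two extensions are obstructed by the first and the second Pontrjagin class.

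The algebras $\so(n)_\mu$ are small, but they carry a bracket with three or seven arguments. In the String case there is an equivalent \emph{strict} description, by a differential and a binary bracket only. Baez, Crans, Schreiber and Stevenson \cite{BCSS} found it to be the crossed module
$$
\hat\Omega\gg\longrightarrow P\gg ,
$$
where $P\gg$ is the algebra of based paths and $\hat\Omega\gg$ is the Kac-Moody extension of the based loops. This description ties String structures to loop groups and current algebras.

The corresponding description of the Fivebrane algebra is called a major open problem in \cite[section 6.4.1]{SSS}. Existence is not the issue. Every $L_\infty$-algebra is equivalent to a differential graded Lie algebra, by the constructions of \cite{Quillen}. But these produce free Lie algebras, in general of exponential growth, in which no current algebra is visible. The guess in \cite{SSS} was that one has to go past the affine algebras, to hyperbolic Kac-Moody algebras or to currents on a torus.

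This paper has three aims. The first is to write down the strict Fivebrane algebra. It is shown in table \ref{table}, and it is again affine. The new ingredient is that odd elements have an anticommutator as their bracket, which brings in symmetric matrices. The second aim is to prove that \emph{every} finite-dimensional Lie $n$-algebra has a strict model built from paths in a finite-dimensional one. The third is to decide whether the Fivebrane 6-group, like the String 2-group, has a strict presentation.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|cccccc}
{\bf degree} & 0 & 1 & 2 & 3 & 4 & 5\\
\hline
String & $P\so(n)$ & $\Omega\so(n)\oplus\RR$ \\
Fivebrane & $P\so(n)$ & $\Omega\so(n)$ & $\Omega\mathrm{Sym}_n$ & $\Omega\mathrm{Sym}_n$ & $\Omega\so(n)$ & $\Omega\so(n)\oplus\RR$
\end{tabular}
\end{center}
\caption{{\bf The strict String and Fivebrane algebras.} $\mathrm{Sym}_n$ is the space of symmetric $n\times n$ matrices. $PV$ denotes the paths $[0,1]\to V$ that vanish at $0$, and $\Omega V$ those that vanish at $0$ and $1$.}
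\label{table}
\end{table}

Several earlier ideas enter. The closest work is that of Alekseev and \v Severa \cite{AS}. They replace the cone of $\gg$ by a larger acyclic algebra $D\gg$, free in positive degrees, on which invariant polynomials of every degree define central extensions. For the extension by a single transgressive cocycle, we regard our theorem \ref{thm general} as implicit in their construction. In our explicit model the role of $D\gg$ is played by matrices over the algebra $\RR[\theta]$ with $d\theta=1$. This algebra is familiar from cyclic homology; see for instance \cite{GS}. The resulting Lie algebra is a $\ZZ$-graded form of the queer Lie superalgebra, whose loop algebra has a well known odd central extension; see for instance \cite{Egorov}. What we add is that the graded forms of this extension are the higher String-like extensions. Section \ref{finite} carries Hochschild's theory of effaceable classes and finite-dimensional kernels \cite{Hochschild} over to differential graded Lie superalgebras. Section \ref{group} uses the classical observation that simply connected crossed complexes are chain complexes \cite{BHS}.

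Section \ref{plan} fixes the language and describes the ideas, and section \ref{results} states the theorems. Section \ref{KM}, on the Fivebrane algebra, can be read independently of those after it.

\section{The Setting and Plan}
\label{plan}

\subsection{Lie $n$-algebras and their strict models}

We work over $\RR$ with homological grading, and $E[m]$ is $E$ shifted up by $m$. A \emph{Lie $n$-algebra} is an $L_\infty$-algebra in degrees $0,\dots,n-1$. As in \cite{SSS}, it is \emph{strict} if it is a differential graded Lie algebra (DGLA). An \emph{equivalence} is an $L_\infty$-morphism whose linear part is a quasi-isomorphism. Equivalences have quasi-inverses, and every $L_\infty$-algebra is equivalent to a \emph{minimal} one, that is, one with zero differential.

A DGLA $L$ has the subalgebra $\tau_{\geq0}L=\ker(d|_{L_0})\oplus L_{>0}$. If $L$ is non-negatively graded, it has the quotient $\tau_{\leq N}L=L/(L_{>N}+dL_{N+1})$. Each is equivalent to $L$ when $L$ has no homology in the degrees removed.

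\begin{definition}[linear growth]
A DGLA has \emph{linear growth} if it is an increasing union of subcomplexes $L^{(i)}$, $i\geq0$, with $[L^{(i)},L^{(j)}]\subset L^{(i+j)}$ and $\dim L^{(i)}\leq C(i+1)$ for some constant $C$.
\end{definition}

\subsection{Cochains and extensions}
\label{extensions}

Let $\el$ be a non-negatively graded DGLA and $E$ a dg-module in degrees $\leq 0$. We write
$$
C(\el;E)=\mathrm{Hom}(\mathrm{Sym}(\el[1]),E)
$$
for the Chevalley-Eilenberg complex, graded cohomologically and with total differential $D$. We put $\CE(\el)=C(\el;\RR)$. For a subalgebra $\es\subset\el_0$, the \emph{relative} complex $C(\el,\es;E)$ consists of the $\es$-invariant cochains that vanish whenever an argument lies in $\es$. Cochains are defined likewise for an $L_\infty$-algebra and a module over its $H_0$, and equivalences induce isomorphisms on cohomology. We use three standard facts.

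\begin{itemize}
\item[(a)] Let $m\geq1$, and let $E$ have homology only in degree 0. A cocycle $\varphi\in C^{m+2}(\el;E)$ without a component with zero arguments defines an $L_\infty$-algebra $\el_\varphi=\el\oplus E[m]$. One takes the semidirect product and adds the $j$-argument component of $\varphi$ to the $j$-ary bracket. Up to equivalence, $\el_\varphi$ depends only on the class of $\varphi$. It is also unchanged by equivalences of $\el$ and quasi-isomorphisms of $E$. For $E=\RR$ these are the \emph{String-like extensions} $\gg_\mu$ of \cite{SSS}, with $\CE(\gg_\mu)=\CE(\gg)[b]$ and $Db=-\mu$.

\item[(b)] Let $\hh$ be a minimal Lie $n$-algebra and $\hh_{\leq m}=\hh/\hh_{>m}$. For $m\geq1$, the algebra $\hh_{\leq m}$ is the extension of $\hh_{\leq m-1}$ by a cocycle of degree $m+2$ with values in the $\hh_0$-module $\hh_m$. Indeed, the $j$-ary bracket has degree $j-2$. So in $\hh_{\leq m}$ the only bracket with an argument in $\hh_m$ is the action of $\hh_0$.

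\item[(c)] Let $\hh$ be a finite-dimensional Lie $n$-algebra and $L$ a DGLA. An element $\alpha\in\CE^{>0}(\hh)\otimes L$ of total cohomological degree 1 with $D\alpha+\frac12[\alpha,\alpha]=0$ defines an $L_\infty$-morphism $\hh\to L$.
\end{itemize}

\subsection{Weak kernels}

\begin{definition}[weak kernel]
\label{wker}
The \emph{weak kernel} of a morphism $f:\el\to\dd$ of non-negatively graded DGLAs is
$$
\wker(f)=\tau_{\geq0}\,\big\{(x,\gamma)\in\el\times(\dd\otimes\RR[t,dt])\;\big|\;\gamma(0)=0,\ \gamma(1)=f(x)\big\}.
$$
Here $\RR[t,dt]$ is the algebra of polynomial forms on the interval, with $dt$ in degree $-1$.
\end{definition}

This is the homotopy fiber of $f$. We will always have $H_0(\dd)=0$, so the truncation removes no homology. If $\el$ and $\dd$ are finite-dimensional, the filtration by the degree in $t$ shows that $\wker(f)$ and its quotients have linear growth.

\subsection{Plan}

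By (a), an extension is strict as soon as its cocycle has at most two arguments. The task is therefore to lower the number of arguments of a cocycle without enlarging the algebra much.

For the Fivebrane cocycle we replace $\gg$ by an equivalent algebra of paths. An explicit equivalence pulls the Kac-Moody cocycle, which has two arguments, back to the 7-cocycle.

For a general Lie $n$-algebra we separate two kinds of classes. A class relative to a Levi subalgebra $\es$ can be given a single argument by enlarging the coefficients, which stay finite-dimensional. The cohomology of $\es$ itself cannot be treated in this way. We put it into the target of a weak kernel, once and for all. The cohomology of that weak kernel is then entirely relative, and it remains so under further extensions. This is why one path variable is enough, however many stages the tower (b) has.

\section{Statement of the main results}
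\label{results}

Paths may be taken to be either polynomial or smooth in the first theorem. With polynomial paths the algebras have linear growth.

\begin{theorem}[the strict Fivebrane Lie 6-algebra]
\label{thm fivebrane}
Let $\mu_7$ be the canonical 7-cocycle on $\so(n)$, $n\geq5$. Then $\so(n)_{\mu_7}$ is equivalent to the strict Lie 6-algebra
$$
\Omega\so(n)\oplus\RR z\xrightarrow{(\mathrm{id},0)}\Omega\so(n)\xrightarrow{\;0\;}\Omega\mathrm{Sym}_n\xrightarrow{\mathrm{id}}\Omega\mathrm{Sym}_n\xrightarrow{\;0\;}\Omega\so(n)\hookrightarrow P\so(n).
$$
The element $z$ is central. The bracket of paths $x$ and $y$ of degrees $i$ and $j$ is
$$
[x,y]=xy-(-1)^{ij}\,yx\;+\;\delta_{i+j,5}\Big(\int_0^1\tr(xy')\,dt\Big)\,z
$$
if $i+j\leq5$, and is zero otherwise.

More generally, let $\gg$ be semisimple and let $\mu$ be a cocycle of odd degree $p+2\geq3$ in transgression with an invariant polynomial. Then $\gg_\mu$ is equivalent to a Kac-Moody central extension, with central generator in degree $p$, of an algebra of paths in a finite-dimensional DGLA.
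\end{theorem}

This follows from proposition \ref{equivalence} and the examples in \ref{KM examples}. The equivalence is given by the closed formula (\ref{alpha}).

\begin{theorem}[path models for all Lie $n$-algebras]
\label{thm general}
Let $\hh$ be a finite-dimensional Lie $n$-algebra or super Lie $n$-algebra. There is a morphism $f:\el\to\dd$ of finite-dimensional, non-negatively graded (super) DGLAs, with $H_0(\dd)=0$, such that
$$
\hh\simeq\wker(f).
$$
In particular $\hh$ is equivalent to the strict (super) Lie $n$-algebra $\tau_{\leq n-1}\wker(f)$, which has linear growth.

The bound is optimal. Let $\gg$ be a semisimple Lie algebra and $\mu$ a non-exact cocycle of degree at least 3. Then every strict model of $\gg_\mu$ has a finitely generated subalgebra that grows at least linearly.
\end{theorem}

The two parts are propositions \ref{induction} and \ref{sharp}.

For groups, \emph{strict} will mean that all the laws of an $n$-category hold as equations. Equivalently, the $n$-group is given by a crossed complex. This is the sense in which the String 2-group of \cite{BCSS} is strict.

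\begin{theorem}[the Fivebrane 6-group is not strict]
\label{thm group}
For $n\geq9$, the smooth Fivebrane 6-group over $\mathrm{Spin}(n)$ is not equivalent to a crossed complex of Lie groups, of finite or infinite dimension. Nor is it equivalent to any crossed complex of presheaves of groups.
\end{theorem}

This is proposition \ref{nogo}. We make no claim that strict models are unique. We also do not treat integration to weaker objects such as simplicial Lie groups, which theorem \ref{thm group} does not exclude.

\section{String-like extensions as Kac-Moody extensions}
\label{KM}

Fix a finite-dimensional unital associative algebra $M$, a linear map $\tr:M\to\RR$ with $\tr(xy)=\tr(yx)$, and a Lie subalgebra $\gg\subset M$. For a basis $e_a$ of $\gg$ with dual basis $e^a$, let
$$
c=\sum_a e^a\otimes e_a\in\CE(\gg)\otimes M .
$$
Then $Dc=-c^2$. For odd $p\geq1$ we have the \emph{trace cocycle}
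$$
\mu=\tr(c^{p+2})\in\CE^{p+2}(\gg).
$$

\subsection{Paths in the graded queer algebra}

Let $M[\theta]$ be the algebra of polynomials in a variable $\theta$ of degree 1 that commutes with $M$. We do \emph{not} impose $\theta^2=0$. The derivation with $d\theta=1$ and $dM=0$ is
$$
d(\theta^{2j+1}x)=\theta^{2j}x,\qquad d(\theta^{2j}x)=0 .
$$
The graded commutator
$$
[\theta^ix,\theta^jy]=\theta^{i+j}\big(xy-(-1)^{ij}yx\big)
$$
makes $M[\theta]$ a DGLA. Setting $\theta^2=1$ in this bracket gives the queer Lie superalgebra of $M$.

\begin{definition}[admissible subalgebras and their paths]
A sub-DGLA $\qq=\bigoplus_j\theta^jM_j\subset M[\theta]$ is \emph{admissible} if $M_0=M_1=\gg$ and $M_{2j}=M_{2j+1}$ for all $j$. Its \emph{path algebra} is
$$
\mathcal P\qq=P\gg\;\oplus\;\bigoplus_{j\geq1}\theta^j\,\Omega M_j ,
$$
with pointwise differential and bracket.
\end{definition}

The choice $M_j=M$ for all $j\geq2$ is admissible. We call it $\qq^{\max}$. Every admissible $\qq$ is acyclic.

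Evaluation at $t=1$ is a surjective morphism $\mathcal P\qq\to\gg$. Its kernel is $\Omega\qq$, which is acyclic. So $\mathcal P\qq$ is equivalent to $\gg$.

\subsection{The Kac-Moody cocycle in degree $p$}

Define $T:M[\theta]\to\RR$ by $T(\theta^px)=\tr(x)$ and $T(\theta^jx)=0$ for $j\neq p$. On $\mathcal P\qq$ put
$$
\omega_p(x,y)=\int_0^1T(xy')\,dt .
$$

\begin{proposition}
\label{cocycle}
Let $z$ have degree $p$. The space $\hat{\mathcal P}_p\qq=\mathcal P\qq\oplus\RR z$, with $z$ closed and central and with bracket $[x,y]+\omega_p(x,y)z$, is a DGLA. Its homology is $\gg\oplus\RR z$. The elements of degree $>p$ form an acyclic dg-ideal.
\end{proposition}
\proof
If $i+j=p$ then $ij$ is even, so $T$ vanishes on graded commutators. Hence $(x,y)=\int_0^1T(xy)\,dt$ is a graded symmetric invariant form on all paths in $M[\theta]$.

Let $x,y\in\mathcal P\qq$ have degrees adding up to $p$. Both vanish at $0$. One of them has positive degree and so vanishes at $1$. Therefore $\omega_p(x,y)=(x,y')=-(x',y)$, and $\omega_p$ is graded antisymmetric. By invariance,
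\begin{align*}
\omega_p(x,[y,w])&=-([x',y],w),\\
\omega_p([x,y],w)&=-([x',y],w)-([x,y'],w),\\
(-1)^{|x||y|}\omega_p(y,[x,w])&=([x,y'],w).
\end{align*}
The first line is the sum of the other two, which is the Jacobi identity.

Since $p+1$ is even, $d$ vanishes in degree $p+1$, so $T\circ d=0$. This gives the Leibniz rule:
$$
\omega_p(dx,y)+(-1)^{|x|}\omega_p(x,dy)=\int_0^1T\big(d(xy')\big)\,dt=0 .
$$
As a complex, $\hat{\mathcal P}_p\qq$ is the direct sum of $\mathcal P\qq$ and $\RR z$, which gives the homology. Above degree $p$ the differential maps each odd degree isomorphically onto the even degree below it, and vanishes on even degrees. This gives the last claim.
\endofproof

Thus $\hat{\mathcal P}_p\qq$ is equivalent to the strict Lie $(p+1)$-algebra obtained by dropping all degrees above $p$. That algebra involves only paths in the finite-dimensional DGLA $\qq/\qq_{>p}$.

\subsection{The equivalence}

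\begin{proposition}
\label{equivalence}
For $\mu=\tr(c^{p+2})$ and every admissible $\qq$, the String-like extension $\gg_\mu$ is equivalent to $\hat{\mathcal P}_p\qq$.
\end{proposition}
\proof
The inclusion $\hat{\mathcal P}_p\qq\subset\hat{\mathcal P}_p\qq^{\max}$ is an equivalence by proposition \ref{cocycle}. So we may take $\qq=\qq^{\max}$.

We compute in the associative dg-algebra $\CE(\gg)\otimes M[\theta]\otimes\RR[t]$. By the Koszul sign rule, $\theta$ anticommutes with $c$. The total differential satisfies $D\theta=1$, $Dc=-c^2$ and $Dt=0$. The element $\zeta=\theta c$ is nilpotent, has total degree 0, and satisfies
$$
c\,\zeta=-\zeta c,\qquad D\zeta=c+\theta c^2=(1+\zeta)c,\qquad \zeta^j=(-1)^{j(j-1)/2}\theta^jc^j .
$$
Put $u=1+t\zeta$ and
\begin{equation}
\label{alpha}
\alpha\;=\;u^{-1}Du\;=\;\frac{t(1+\zeta)}{1+t\zeta}\;c\;=\;tc+t(1-t)\sum_{j\geq1}(-t)^{j-1}\zeta^jc .
\end{equation}
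The first expression shows that $D\alpha+\alpha^2=0$. The last shows that $\alpha\in\CE^{>0}(\gg)\otimes\mathcal P\qq$. Indeed, the coefficients of positive powers of $\theta$ vanish at both ends of the interval. The coefficient of $\theta$ is a multiple of $c^2=\frac12[c,c]$, and so takes values in $\gg$.

Next we evaluate the cocycle on $\alpha$. Differentiating in $t$ gives $\alpha'=(1+\zeta)(1+t\zeta)^{-2}c$. Moving $c$ past a function of $\zeta$ changes the sign of $\zeta$, so
$$
\alpha\alpha'=\frac{t(1+\zeta)}{1+t\zeta}\cdot\frac{1-\zeta}{(1-t\zeta)^2}\;c^2=\frac{t(1+t\zeta)(1-\zeta^2)}{(1-t^2\zeta^2)^2}\;c^2 .
$$
The part of this that is odd in $\zeta$ is
$$
(1-\zeta^2)\sum_{j\geq1}j\,t^{2j}\zeta^{2j-1}\,c^2 .
$$
Write $p=2j-1$. After integration over $[0,1]$, the coefficient of $\zeta^pc^2$ is
$$
\frac{j}{2j+1}-\frac{j-1}{2j-1}=\frac1{p(p+2)} .
$$
Since $\zeta^pc^2=\pm\,\theta^pc^{p+2}$, we obtain
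\begin{equation}
\label{level}
\omega_p(\alpha,\alpha)=\frac{\epsilon}{p(p+2)}\;\mu ,
\end{equation}
with a sign $\epsilon$ that depends only on $p$.

Finally let $b\in\CE(\gg_\mu)$ be the generator with $Db=-\mu$, and put
$$
\hat\alpha=\alpha+\frac{\epsilon}{2p(p+2)}\;b\,z\;\in\;\CE(\gg_\mu)\otimes\hat{\mathcal P}_p\qq .
$$
The $\mathcal P\qq$-component of $D\hat\alpha+\frac12[\hat\alpha,\hat\alpha]$ is $D\alpha+\alpha^2=0$. Its $z$-component vanishes by (\ref{level}). So $\hat\alpha$ is an $L_\infty$-morphism. Its linear part sends $x\in\gg$ to the path $tx$, and sends the generator of degree $p$ to a nonzero multiple of $z$. By proposition \ref{cocycle} it is an equivalence.
\endofproof

\paragraph{Remark.} The element $\alpha$ does not depend on $p$. The same proof therefore applies to finitely many values of $p$ at once, with one central generator for each.

\subsubsection{Examples}
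\label{KM examples}

\paragraph{The String Lie 2-algebra.} For $p=1$ only degrees 0 and 1 remain. We recover the crossed module $\hat\Omega\gg\to P\gg$ and the equivalence of \cite{BCSS}.

\paragraph{The Fivebrane Lie 6-algebra.} Let $M$ be the real $n\times n$ matrices and $\gg=\so(n)$. Put
$$
M_j=\{x\in M\mid x^{\mathrm T}=\varepsilon_jx\},\qquad\varepsilon_j=-(-1)^{j(j-1)/2}.
$$
These are the skew matrices for $j\equiv0,1$ and the symmetric matrices for $j\equiv2,3$ modulo 4. For $x\in M_i$ and $y\in M_j$, transposition multiplies $xy-(-1)^{ij}yx$ by
$$
-(-1)^{ij}\varepsilon_i\varepsilon_j=\varepsilon_{i+j}.
$$
So this $\qq$ is admissible.

Modulo decomposables, the second Pontrjagin polynomial is a nonzero multiple of $\tr(x^4)$. Hence $\mu_7$ is a nonzero multiple of $\tr(c^7)$. Rescaling a cocycle does not change the isomorphism class of the extension. Taking $p=5$ and dropping the degrees above 5 now gives the algebra of theorem \ref{thm fivebrane}.

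In later work, such as \cite{FSS}, the Fivebrane algebra is the extension of the \emph{String} algebra by $\mu_7$. By the remark above, a strict model of that algebra is obtained by adding a second central generator, in degree 1, with the cocycle $\omega_1$.

\paragraph{Ninebranes and higher branes.} Skew and symmetric matrices are orthogonal under the trace. So on the same path algebra $\omega_p$ vanishes for $p\equiv3$ modulo 4, and the Kac-Moody cocycles occur in the degrees $p=1,5,9,\dots$. These are the brane dimensions found in \cite{SSS}. All of these brane algebras are thus central extensions of one path algebra, and the degree of the central generator is the dimension of the brane.

\paragraph{All transgressive cocycles.} Let $\gg$ be semisimple, and let $\mu$ transgress to an invariant polynomial $P$ of degree $k\geq2$. The invariant polynomials of degree $k$ on $\gg\otimes\mathbb C$ are spanned by the functions $\tr\,\rho(x)^k$, for finite-dimensional representations $\rho$ \cite[VIII, \S8.3]{Bourbaki}. So
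$$
P(x)=\sum_i\mathrm{Re}\big(\lambda_i\,\tr\,\rho_i(x)^k\big)
$$
for some complex numbers $\lambda_i$ and representations $(\rho_i,V_i)$. We may assume that one $\rho_i$ is faithful, by allowing $\lambda_i=0$.

Take $M=\prod_i\mathrm{End}_{\mathbb C}(V_i)$ with the trace $\sum_i\mathrm{Re}(\lambda_i\tr)$. Then $P(x)=\tr(x^k)$. By the Chern-Simons formula, $\mu$ is cohomologous to a nonzero multiple of $\tr(c^{2k-1})$. Proposition \ref{equivalence} applies with $p=2k-3$. This completes the proof of theorem \ref{thm fivebrane}.

\paragraph{The lifting problem.} Let $A$ be a flat vertical $\so(n)$-valued 1-form, that is, a descent object in the sense of \cite{SSS}. Substituting $A$ for $c$ in (\ref{alpha}) gives a flat $\mathcal P\qq$-valued form $\alpha(A)$. By (\ref{level}), the 7-form that obstructs the Fivebrane lift of $A$ is
$$
\tr(A^7)=\pm35\;\omega_5\big(\alpha(A),\alpha(A)\big).
$$
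It is therefore the obstruction to a lift through a Kac-Moody central extension.

\section{Finite-dimensional strict extensions}
\label{finite}

In this section and the next, all algebras and modules may be super, and \emph{even} refers to the super parity. The reader who is interested only in ordinary Lie $n$-algebras may ignore these words.

Let $\el$ be a finite-dimensional non-negatively graded DGLA. Let $\kk$ be the even part of $\el_0$, and let $\es$ be a Levi subalgebra of $\kk$. We then say that $\es$ is a \emph{Levi subalgebra of $\el$}. For modules we use cohomological degrees, $E^j=E_{-j}$. A module is \emph{locally finite} if it is the union of its finite-dimensional dg-submodules. Taking $\es$-invariants is exact on locally finite modules.

\subsection{A Poincar\'e lemma}

Let $\OO(\kk)\subset U(\kk)^*$ be the algebra of matrix coefficients of finite-dimensional representations of $\kk$. Let $\OO$ be the space of those elements of the graded dual of $U(\el)$ whose left $\kk$-translates span a finite-dimensional space.

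The degree 0 part of $\el/\kk$ is odd. So by the Poincar\'e-Birkhoff-Witt theorem, each $U(\el)_j$ is free of finite rank over $U(\kk)$ on either side. It follows that under \emph{right} translation
\begin{equation}
\label{coinduced}
\OO=\mathrm{Hom}_{U(\kk)}\big(U(\el),\OO(\kk)\big)=\bigcup_W\mathrm{Hom}_{U(\kk)}\big(U(\el),W\big),
\end{equation}
where $W$ runs over the finite-dimensional submodules of $\OO(\kk)$. Each member of this union lies in degrees $\geq0$ and is finite-dimensional in each degree. The action of $\el$ does not raise the degree. Hence $\OO$ is locally finite under right translation.

By symmetry, we may interchange left and right in the definition of $\OO$. So $\OO$ is a dg-algebra with two commuting locally finite actions of $\el$.

\begin{proposition}
\label{poincare}
For either action, $H^\bullet(\el,\es;\OO)=\RR$, spanned by the constant function.
\end{proposition}
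\proof
By (\ref{coinduced}) and Shapiro's lemma, this cohomology is
$$
H^\bullet(\kk,\es;\OO(\kk))=H^\bullet(\mathfrak r;\OO(\kk))^{\es},
$$
where $\mathfrak r$ is the radical of $\kk$. What remains is a result of Hochschild \cite{Hochschild}, for which we include an argument.

The ideal $\mathfrak n=[\kk,\mathfrak r]$ acts nilpotently in every finite-dimensional representation. The algebra $\OO(\kk)$ is the directed union of the coordinate rings $\RR[G]$, where $G$ runs over the algebraic hulls of the faithful representations of $\kk$. In each $G$, the subgroup $N=\exp\mathfrak n$ is normal and unipotent. A torsor under a unipotent group over an affine base is trivial, so $\RR[G]\cong\RR[G/N]\otimes\RR[N]$ as an $N$-module. The complex $C(\mathfrak n;\RR[N])$ is the polynomial de Rham complex of an affine space. Hence $H^\bullet(\mathfrak n;\OO(\kk))$ lies in degree 0, where it equals
$$
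\OO(\kk/\mathfrak n)=\OO(\es)\otimes\OO(\mathfrak z),\qquad\mathfrak z=\mathfrak r/\mathfrak n .
$$
Here $\mathfrak z$ is abelian and $\OO(\mathfrak z)$ consists of the exponential polynomials. In one variable the derivative is surjective on these, so $H^\bullet(\mathfrak z;\OO(\mathfrak z))=\RR$. Therefore $H^\bullet(\mathfrak r;\OO(\kk))=\OO(\es)$, whose $\es$-invariants are the constants.
\endofproof

\subsection{Cocycles with one argument}

Let $V$ be a finite-dimensional $H_0(\el)$-module, placed in degree 0, and let $m\geq1$.

\begin{proposition}
\label{one argument}
For every $\kappa\in H^{m+2}(\el,\es;V)$ there is a quasi-isomorphism $V\hookrightarrow E$ into a finite-dimensional dg-module such that the image of $\kappa$ is represented by a relative cocycle $\varphi$ with exactly one argument.
\end{proposition}
\proof
\emph{A locally finite resolution.} Form $\mathcal E=C(\el,\es;\OO\otimes V)$ using right translation on $\OO$. Left translation makes $\mathcal E$ a locally finite dg-module in degrees $\geq0$. The matrix coefficients of $V$ lie in $\OO$, so $\OO\otimes V$ is isomorphic to the tensor product of $\OO$ with a trivial module. By proposition \ref{poincare}, the cohomology of $\mathcal E$ lies in degree 0, where it is $(\OO\otimes V)^{\el}\cong V$. So we have a quasi-isomorphism of modules $V\hookrightarrow\mathcal E$, and
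$$
H^\bullet(\el,\es;V)\cong H^\bullet(\el,\es;\mathcal E).
$$

\emph{An invariant representative.} The inclusion $\mathcal E^{\el}\to C(\el,\es;\mathcal E)$ of the invariant elements, as cochains with zero arguments, is also a quasi-isomorphism. To see this, filter both sides by the degree of the arguments of the cochains that make up $\mathcal E$. The filtration is finite in each total degree. On each graded piece the map is obtained from $\RR\to C(\el,\es;\OO)$, for left translation, by tensoring with a finite-dimensional $\es$-module and taking invariants for the right action of $\es$. It is a quasi-isomorphism by proposition \ref{poincare}. Hence the image of $\kappa$ is represented by a closed invariant element $w\in\mathcal E^{m+2}$.

\emph{A finite-dimensional submodule.} Start with a finite-dimensional dg-submodule $E\subset\mathcal E$ that contains $V$ and $w$. Suppose that $j\geq1$ is the largest degree with $H^j(E)\neq0$. Choose $y_1,\dots,y_r\in\mathcal E^{j-1}$ whose differentials span the closed elements of $E^j$, and replace $E$ by
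$$
E+\sum_iU(\el)\,y_i .
$$
This is again a finite-dimensional dg-submodule. It agrees with the old one in degrees $\geq j$, because $\el$ does not raise the degree. So its cohomology vanishes in degrees $\geq j$. After finitely many steps, $V\subset E\subset\mathcal E$ are quasi-isomorphisms. Then $w$ represents the image of $\kappa$ already in $C(\el,\es;E)$.

\emph{The cocycle.} Since $H^{m+2}(E)=0$ and $\es$ is semisimple, $w=dv$ for an $\es$-invariant $v\in E^{m+1}$. Put $\varphi=w-Dv$. Its only component is $x\mapsto\pm\,x\cdot v$.
\endofproof

\begin{proposition}
\label{strict extension}
In this situation $\el'=\tau_{\geq0}(\el_\varphi)$ is a finite-dimensional DGLA, equivalent to the extension of $\el$ by $\kappa$. Moreover:
\begin{itemize}
\item the projection $\el'\to\el$ is surjective, and its kernel is abelian with homology $V[m]$;
\item $\es$ is a Levi subalgebra of $\el'$;
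\item $\kappa$ pulls back to zero in $H^{m+2}(\el',\es;V)$.
\end{itemize}
\end{proposition}
\proof
Since $\varphi$ has one argument, it changes only the differential of the semidirect product $\el\ltimes E[m]$. So $\el_\varphi$ is a DGLA. It has no homology in negative degrees, and the first claim follows from \ref{extensions}(a).

For $x\in\el_0$, the element $\varphi(x)$ is a cycle of degree $-1$ in $E[m]$, and hence a boundary. So $x$ lifts to a cycle in $\el_\varphi$, and $\el'\to\el$ is surjective. Its kernel is $\tau_{\geq0}(E[m])$.

As $\varphi$ vanishes on $\es$, we have $\es\subset\el'_0$. It is a Levi subalgebra because the kernel is abelian.

The projection $\el'\to E[m]$ is a relative cochain, and its coboundary is the pullback of $\pm\varphi$. This gives the last claim.
\endofproof

\section{Lie $n$-algebras as weak kernels}
\label{general}

Let $\gg$ be a finite-dimensional Lie algebra or Lie superalgebra, and let $\es$ be a Levi subalgebra of its even part. In the super case $\es$ need not be a quotient of $\gg$, and we do not assume that it is.

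\subsection{The target}

Let $\mathrm{inn}(\gg)=\gg\ltimes\gg[1]$ be the acyclic DGLA whose Chevalley-Eilenberg algebra is the Weil algebra $\mathrm W(\gg)$. We use the transgression theorem for the semisimple algebra $\es$ \cite{GHV}. It says that $H^\bullet(\es)$ is an exterior algebra on cocycles $\mu_1,\dots,\mu_r$ of odd degrees $2k_i-1\geq3$. It also says that each $\mu_i$ is the restriction of an element $\mathrm{cs}_i\in\mathrm W(\es)$ whose differential $P_i$ is an invariant polynomial.

\begin{proposition}
\label{target}
There is a surjection $\dd\to\mathrm{inn}(\gg)$ of finite-dimensional non-negatively graded DGLAs with the following properties: $H_0(\dd)=0$, the algebra $\es$ lifts to a Levi subalgebra of $\dd$, and restriction $H^\bullet(\dd;\RR)\to H^\bullet(\es;\RR)$ is an isomorphism.
\end{proposition}
\proof
An $\es$-equivariant projection $\gg\to\es$ induces a morphism of dg-algebras $\mathrm W(\es)\to\mathrm W(\gg)$. It commutes with contractions by $\es$ and with restriction to $\CE(\es)$. So we may regard $\mathrm{cs}_i$ as a cochain on $\mathrm{inn}(\gg)$, and $P_i$ as a cocycle relative to $\es$.

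Apply proposition \ref{strict extension} successively to $P_1,\dots,P_r$, with $V=\RR$ and $m=2k_i-2$. Call the result $\dd$. Its homology is $\bigoplus_i\RR[2k_i-2]$, so $H_0(\dd)=0$. The Chevalley-Eilenberg algebra of its minimal model is an exterior algebra on $r$ generators. Hence $\dim H^\bullet(\dd;\RR)\leq2^r$.

On $\dd$ we have $P_i=D\beta_i$ for relative cochains $\beta_i$, and these restrict to zero on $\es$. So $\mathrm{cs}_i-\beta_i$ is a cocycle on $\dd$ that restricts to $\mu_i$. Restriction is therefore surjective. It is bijective since $\dim H^\bullet(\es;\RR)=2^r$.
\endofproof

Fix this $\dd$. Let $\el^0\subset\dd$ be the preimage of the subalgebra $\gg\subset\mathrm{inn}(\gg)$. Let $f_0:\el^0\to\dd$ be the inclusion, and put $L^0=\wker(f_0)$. Note that $\es$ is a Levi subalgebra of $\el^0$.

\begin{proposition}
\label{base}
The composite $L^0\to\el^0\to\gg$ is an equivalence, and $H_0(\el^0)=\gg$. For every finite-dimensional $\gg$-module $V$, pullback is an isomorphism
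$$
H^\bullet(\el^0,\es;V)\xrightarrow{\;\cong\;}H^\bullet(L^0;V).
$$
\end{proposition}
\proof
The surjections $\el^0\to\gg$ and $\dd\to\mathrm{inn}(\gg)$ have the same kernel. Its inclusion into $\dd$ is a quasi-isomorphism, since $\mathrm{inn}(\gg)$ is acyclic. So $\el^0\to\gg\times\dd$ is an equivalence. This gives $H_0(\el^0)=\gg$, and taking homotopy fibers over $\dd$ gives $L^0\simeq\gg$. It also shows that multiplication is an isomorphism
\begin{equation}
\label{kunneth}
H^\bullet(\gg;V)\otimes H^\bullet(\dd;\RR)\cong H^\bullet(\el^0;V).
\end{equation}

There is a second such decomposition. Filter $C(\el^0;V)$ by the degree of the arguments in $\el^0/\es$, as in \cite{HS}. Since $\es$ is semisimple, the first page of the spectral sequence is $C(\el^0,\es;V)\otimes H^\bullet(\es;\RR)$. Choose cocycles representing a basis of $H^\bullet(\dd;\RR)$. Multiplication by them is a filtered chain map
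$$
C(\el^0,\es;V)\otimes H^\bullet(\dd;\RR)\to C(\el^0;V).
$$
By proposition \ref{target} it is an isomorphism on the first page. Hence
\begin{equation}
\label{leray}
H^\bullet(\el^0,\es;V)\otimes H^\bullet(\dd;\RR)\cong H^\bullet(\el^0;V).
\end{equation}

Let $Q$ be the quotient of $H^\bullet(\el^0;V)$ by the multiples of $H^{>0}(\dd;\RR)$. By (\ref{kunneth}) and (\ref{leray}), both $H^\bullet(\gg;V)$ and $H^\bullet(\el^0,\es;V)$ map isomorphically onto $Q$. The morphism $L^0\to\dd$ factors through the acyclic algebra $\wker(\mathrm{id}_\dd)$. So pullback to $L^0$ factors through a map $Q\to H^\bullet(L^0;V)$. This map is an isomorphism, because $L^0\to\gg$ is an equivalence.
\endofproof

\subsection{The induction}

Call a finite-dimensional non-negatively graded DGLA $\el$ a \emph{stage} if it comes with a surjection $\pi:\el\to\el^0$ that is an isomorphism on $H_0$, and with a lift of $\es$ to a Levi subalgebra of $\el$. For a stage we put
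$$
L(\el)=\wker(f_0\circ\pi)=L^0\times_{\el^0}\el .
$$

\begin{proposition}
\label{comparison}
For every stage $\el$ and every finite-dimensional $\gg$-module $V$, pullback is an isomorphism $H^\bullet(\el,\es;V)\cong H^\bullet(L(\el);V)$.
\end{proposition}
\proof
The surjections $\el\to\el^0$ and $L(\el)\to L^0$ have the same kernel $F$. Filter both cochain complexes by the degree of the arguments in the quotient by $F$. This gives a morphism of first quadrant Hochschild-Serre spectral sequences. Since taking $\es$-invariants is exact, on the second page it is
$$
H^i\big(\el^0,\es;H^j(F;V)\big)\longrightarrow H^i\big(L^0;H^j(F;V)\big).
$$
Each $H^j(F;V)$ is finite-dimensional, because $F$ is. Both $F_0$ and $d\el_1$ act trivially on it, so it is a module over $H_0(\el^0)=\gg$. By proposition \ref{base} the map on the second page is an isomorphism.
\endofproof

\begin{proposition}
\label{induction}
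Let $\hh$ be a finite-dimensional (super) Lie $n$-algebra and $\gg=H_0(\hh)$. There is a stage $\el$ with $\hh\simeq L(\el)$.
\end{proposition}
\proof
We may assume that $\hh$ is minimal. We construct stages $\el^m$ together with equivalences $L(\el^m)\simeq\hh_{\leq m}$ that induce the identity on $H_0=\gg$. For $m=0$ this is proposition \ref{base}.

Let $m\geq1$, and suppose that $\el=\el^{m-1}$ has been constructed. Put $V=\hh_m$. By \ref{extensions}(a) and (b), $\hh_{\leq m}$ is equivalent to the extension of $L(\el)$ by a class in $H^{m+2}(L(\el);V)$. By proposition \ref{comparison}, this class is the pullback of some $\kappa\in H^{m+2}(\el,\es;V)$.

Choose $E$ and $\varphi$ for $\kappa$ as in proposition \ref{one argument}, and put $\el^m=\tau_{\geq0}(\el_\varphi)$. By proposition \ref{strict extension} this is a stage. Let $\tilde\varphi$ be the pullback of $\varphi$ to $L(\el)$. Then
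$$
L(\el^m)=L(\el)\times_{\el}\el^m=\tau_{\geq0}\big(L(\el)_{\tilde\varphi}\big).
$$
By \ref{extensions}(a) this is equivalent to $\hh_{\leq m}$. The case $m=n-1$ is the claim.
\endofproof

\subsection{The lower bound}

\begin{proposition}
\label{sharp}
Let $\gg$ be a semisimple Lie algebra, $\mu$ a non-exact cocycle of degree at least 3, and $L$ a non-negatively graded DGLA equivalent to $\gg_\mu$. Then no finite-dimensional subalgebra of $L_0$ maps onto $H_0(L)\cong\gg$. Consequently, for any lifts to $L_0$ of a basis of $\gg$, the brackets of length at most $i$ in these lifts span a space of dimension at least $i$.
\end{proposition}
\proof
Given such a subalgebra, Levi's theorem provides a section $\gg\to L_0$. This is a morphism of DGLAs $\gg\to L$. The composite $\gg\to L\to\gg_\mu\to\gg$ is an automorphism of $\gg$. It pulls $\mu$ back to an exact cocycle, since $\mu$ is exact on $\gg_\mu$. This is a contradiction.

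If the span of the brackets of length at most $i$ failed to increase at some step, it would be a finite-dimensional subalgebra mapping onto $\gg$.
\endofproof

\subsubsection{Examples}

\paragraph{The role of the base point.} Proposition \ref{sharp} excludes any $L_0$ that contains a copy of $\gg$ mapping onto $H_0(L)$. This covers the full current algebra on a torus, mapped to $\gg$ by evaluation at a point. It also covers a parabolic subalgebra of a Kac-Moody algebra, mapped to a finite-dimensional factor of its Levi subalgebra. In $P\gg$ the constants are removed by the condition at $t=0$.

\paragraph{Products of cocycles.} Section \ref{KM} does not cover a decomposable cocycle such as $\mu_3\wedge\mu_7$. Nor does it cover towers in which later cocycles involve the generators added earlier. Theorem \ref{thm general} gives a model in one variable for all of these.

\paragraph{Supergravity.} The theorem applies to the supergravity Lie 3-algebra of \cite[section 6.5.1]{SSS} and to its further extensions. It applies equally to higher extensions of simple superalgebras such as $\mathfrak{osp}(8|4)$, where $\es$ is not a quotient of $\gg$.

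\section{The Fivebrane 6-group}
\label{group}

We work with $\infty$-stacks on the site of Cartesian spaces \cite{Schreiber}. Following \cite{FSS}, $\mathbf B\mathrm{String}(n)$ is the homotopy fiber of the smooth refinement $\mathbf B\mathrm{Spin}(n)\to\mathbf B^3U(1)$ of $\frac12p_1$. Likewise $\mathbf B\mathrm{Fivebrane}(n)$ is the homotopy fiber of a smooth refinement $\mathbf B\mathrm{String}(n)\to\mathbf B^7U(1)$ of $\frac16p_2$. The choice of refinement will not matter.

Geometric realization $\Pi$ preserves colimits and finite products \cite{Schreiber}. It therefore takes principal bundles to principal bundles, and so preserves the homotopy fibers of maps to $\mathbf B^kU(1)$. It is computed by evaluating a simplicial presheaf on the affine simplices and taking the diagonal. In particular it takes a presheaf of simplicial abelian groups to a product of Eilenberg-MacLane spaces.

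\begin{definition}[strict smooth higher groups]
A smooth $\infty$-group is \emph{strict} if its classifying stack is equivalent to the stackified nerve of a reduced crossed complex \cite{BHS}
$$
\cdots\to C_3\to C_2\xrightarrow{\;\partial\;}C_1
$$
of presheaves of groups.
\end{definition}

Crossed complexes of Lie groups, of any dimension, give examples through the presheaves they represent.

\begin{proposition}
\label{nogo}
For $n\geq9$ the smooth 6-group $\mathrm{Fivebrane}(n)$ is not strict.
\end{proposition}
\proof
The 1-truncation of $\mathbf B\mathrm{Fivebrane}(n)$ is $\mathbf B\mathrm{Spin}(n)$. Let $\mathbf F$ be the homotopy fiber of the truncation map. It is also the homotopy fiber of the composite
$$
\mathbf B^2U(1)\to\mathbf B\mathrm{String}(n)\to\mathbf B^7U(1).
$$
Hence $\Pi\mathbf F$ is the homotopy fiber of $K(\ZZ,3)\to B\mathrm{String}(n)\to K(\ZZ,8)$. For $n\geq9$ the class $\frac16p_2$ generates $H^8(B\mathrm{String}(n);\ZZ)$. So $\Pi\mathbf F$ is the fiber of the 8-connected cover of $B\mathrm{Spin}(n)$. In other words it is the Postnikov section $\mathrm{Spin}(n)_{\leq7}$, whose only nonzero homotopy groups are $\pi_3=\pi_7=\ZZ$.

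Suppose that $\mathrm{Fivebrane}(n)$ is presented by a crossed complex $C$. Objectwise, the simply connected cover of the nerve of $C$ is the nerve of
$$
\cdots\to C_3\to\ker\partial\to1 .
$$
Since $\ker\partial$ is central in $C_2$, this is a chain complex of abelian groups, and its nerve is a simplicial abelian group. Stackification preserves truncations and homotopy fibers, so this chain complex presents $\mathbf F$. It follows that
$$
\mathrm{Spin}(n)_{\leq7}\simeq K(\ZZ,3)\times K(\ZZ,7).
$$
The integral cohomology of this space in degree 8 contains $H^8(K(\ZZ,3);\ZZ)=\ZZ/3$. The map $\mathrm{Spin}(n)\to\mathrm{Spin}(n)_{\leq7}$ is 8-connected, and so it is injective on $H^8(-;\ZZ)$. But the integral cohomology of $\mathrm{Spin}(n)$ has no odd torsion \cite{Borel}. This is a contradiction.
\endofproof

\paragraph{Remark.} There is no conflict with theorem \ref{thm fivebrane}. DGLAs and crossed complexes of Lie algebras agree for Lie 2-algebras, but not beyond. In a crossed complex the brackets between elements of positive degree vanish, while in our model they do not. Moreover, the obstruction just found is a torsion class, which the real Lie 6-algebra does not see.

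\begin{thebibliography}{99}

\bibitem{AS} A. Alekseev and P. \v Severa, \emph{Equivariant cohomology and current algebras}, arXiv:1007.3118.

\bibitem{BCSS} J. Baez, A. Crans, U. Schreiber and D. Stevenson, \emph{From loop groups to 2-groups}, Homology Homotopy Appl. 9 (2007), 101--135.

\bibitem{Borel} A. Borel, \emph{Sur l'homologie et la cohomologie des groupes de Lie compacts connexes}, Amer. J. Math. 76 (1954), 273--342.

\bibitem{Bourbaki} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

\bibitem{BHS} R. Brown, P. Higgins and R. Sivera, \emph{Nonabelian algebraic topology}, EMS Tracts in Mathematics 15, 2011.

\bibitem{Egorov} G. Egorov, \emph{How to superize $\mathfrak{gl}(\infty)$}, arXiv:2205.07046.

\bibitem{FSS} D. Fiorenza, U. Schreiber and J. Stasheff, \emph{\v Cech cocycles for differential characteristic classes: an $\infty$-Lie theoretic construction}, Adv. Theor. Math. Phys. 16 (2012), 149--250, arXiv:1011.4735.

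\bibitem{GS} V. Ginzburg and T. Schedler, \emph{Free products, cyclic homology, and the Gauss-Manin connection}, Adv. Math. 231 (2012), 2352--2389.

\bibitem{GHV} W. Greub, S. Halperin and R. Vanstone, \emph{Connections, curvature, and cohomology}, vol. III, Academic Press, 1976.

\bibitem{Hochschild} G. Hochschild, \emph{Cohomology classes of finite type and finite dimensional kernels for Lie algebras}, Amer. J. Math. 76 (1954), 763--778.

\bibitem{HS} G. Hochschild and J.-P. Serre, \emph{Cohomology of Lie algebras}, Ann. of Math. 57 (1953), 591--603.

\bibitem{Quillen} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969), 205--295.

\bibitem{SSS} H. Sati, U. Schreiber and J. Stasheff, \emph{$L_\infty$-algebra connections and applications to String- and Chern-Simons $n$-transport}, arXiv:0801.3480.

\bibitem{Schreiber} U. Schreiber, \emph{Differential cohomology in a cohesive $\infty$-topos}, arXiv:1310.7930.

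\end{thebibliography}

\end{document}
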